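# Limit Cycles in Polynomial Space: The Plane versus Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadimitriou and Vishnoi studied approximate cycles of dynamical systems given by arithmetic circuits, and asked whether a true limit cycle of a planar system can be approached in polynomial space. We show that polynomial space suffices to compute planar return maps to exponentially many digits. This yields cycles that close up to a doubly exponentially small gap. It also locates every true limit cycle whose multiplier differs from 1 by at least a doubly exponentially small amount. All cycles meet this condition after the field is rotated by any angle outside a set of doubly exponentially small measure. In three or more dimensions, we show that finding even a coarse approximate cycle is **EXP**-hard. Hence the **PSPACE** upper bound previously stated for all dimensions fails beyond the plane unless **PSPACE** = **EXP**.

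## 1. Introduction

The Poincaré–Bendixson theorem says that a planar system $\dot x=f(x)$ has a closed orbit in every nonempty compact region that traps its orbits and contains no fixpoint. How hard is it to find one?

Papadimitriou and Vishnoi [PV] posed this question for $L$-Lipschitz fields given by arithmetic circuits. They introduced *$\delta$-cycles*, orbits that return to within $\delta$ of their start. Their main complexity theorem states that finding an $\varepsilon$-fixpoint or a point on an $\varepsilon/L$-cycle is **PSPACE**-complete in every dimension $d\ge2$. An approximate cycle may be far from every true one, and their principal open problem is whether a true planar cycle can be approached in polynomial space.

The obstacle is precision. An orbit may need exponential time to come back, and over that time an error can grow by a doubly exponential factor. A step-by-step simulation then needs exponentially many digits of the current point, which it has no room to store. The proof sketch of the upper bound in [PV] does not account for this growth.

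Later work does not remove the obstacle. Graça and Zhong [GZ] proved that the periodic orbits of structurally stable planar systems are computable, without a complexity bound. Blanc and Bournez [BB] and Blanc [Bl] obtained **PSPACE** bounds for reachability when the system tolerates singly exponentially small noise, so that polynomially many digits suffice.

### 1.1. Our Contributions

*In the plane, exponentially many digits can be computed in polynomial space.* In the statements below $k$ is written **in binary**, so $2^{-k}$ may be doubly exponentially small.

**Planar Approximate Cycles (Theorem 5.1):** *In a planar system without $\varepsilon$-fixpoints, a point on a $2^{-k}$-cycle can be found in polynomial space.*

The planar problem of [PV] is the case $k\approx\log(L/\varepsilon)$. We also drop their assumptions that $f$ is differentiable and that the circuit has polynomial degree.

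**Planar Limit Cycles (Theorems 5.2 and 5.3):** *For continuously differentiable $f$, every closed orbit whose multiplier $\mu$ satisfies $|\mu-1|\ge2^{-k}$ can be located to within $2^{-k}$ in polynomial space. After a rotation of $f$ by any angle outside a set of measure $2^{-k}$, all closed orbits can be so located.*

This answers the question of [PV] for all cycles except those that are degenerate to exponentially many digits. That case remains open.

**Higher Dimensions (Theorem 6.1):** *For $d\ge3$ it is **EXP**-hard to find a point within a small constant distance of an $\varepsilon/L$-cycle, even in the circuit model of [PV].*

This raises their lower bound from **PSPACE** to **EXP**.

The algorithm never walks along an orbit. It approximates whole transit maps by piecewise polynomials and composes them by repeated doubling. Because orbits do not merge, the numbers of pieces essentially add under composition, as they do for interval exchanges, instead of multiplying.

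Several ingredients are borrowed. The subdivision in Section 4.1 follows Yomdin's analytic parametrization [Y]. Space-efficient numerical algebra was applied to noisy dynamics in [BRS]. Rotated fields go back to Duff [D]. The reduction uses the two-stack encoding of [M, KCG], Bennett's uncomputation [Be], and the idea from [PV] of running two copies of a computation in different lanes.

## 2. The Model

**Definition 2.1 (System).** A *system* consists of rationals $0<\varepsilon\le1\le L$ and a circuit with rational constants and gates $+,-,\times,\mathrm{sgn}$. The circuit computes a field $f$ and the indicator of a nonempty compact set $T\subseteq[0,1]^d$. It is promised that $f$ is $L$-Lipschitz on $U=[-1,2]^d$, that $\|f\|\ge\varepsilon$ on $T$, and that no forward orbit leaves $T$.

Here $\mathrm{sgn}(x)$ is 1 for $x>0$ and 0 otherwise. A Lipschitz field given only on $[0,1]^d$ extends by clamping the coordinates, and we extend $f$ beyond $U$ in the same way. An $\varepsilon$-fixpoint in $T$, meaning a point with $\|f\|<\varepsilon$, can be found by (F2) below if one exists. So the promise $\|f\|\ge\varepsilon$ costs nothing.

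**Definition 2.2 ($\delta$-cycle [PV]).** A point $z(0)$ lies on a *$\delta$-cycle* if, for some $t>0$, the point $z(t)$ is within $\delta$ of $z(0)$, lies in the hyperplane through $z(0)$ normal to $f(z(0))$, and satisfies $\langle f(z(0)),f(z(t))\rangle>0$.

Let $n$ be the input length. A quantity is *exponential* if it is at most $2^{n^{O(1)}}$. The letter $E$ denotes a computable bound of this kind, which may change between occurrences. Constants in $O(\cdot)$ are absolute. Only work space is counted, so outputs may be exponentially long. We use two standard facts.

**(F1)** An **NC** algorithm applied to exponentially long data runs in polynomial space [Bo]. Polynomially many such algorithms can be composed in polynomial space, provided one exponential bound holds for all intermediate lengths. Each stage recomputes the bits it needs from the previous stage.

**(F2)** The following are in **NC**:

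- arithmetic with integers and with dense polynomials in a fixed number of variables;
- determinants, linear systems, resultants and gcds [BGH];
- approximation of all complex roots of an integer polynomial, to a precision given in unary [N];
- quantifier elimination over the reals with a fixed number of variables [R].

Fix the values $\sigma$ of the sign gates. Every wire then carries a polynomial of exponential degree and bit length. By (F1) and (F2) we can list, for all $\sigma$, the *test polynomials* that enter the sign gates and the *output polynomials*. We call this the *explicit form* of the circuit. On a connected set where no nonzero test polynomial vanishes, a single $\sigma$ applies.

## 3. Iterating a One-Dimensional Map

In this section we show that long iterates of a nearly injective map can be computed to high precision in small space.

**Definition 3.1 (Table).** Let $R$ be a real function whose domain is a finite union of disjoint open intervals, its *branches*. It is *$\Lambda$-regular* if it is bi-Lipschitz with constant $\Lambda$ on each branch.

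A *$K$-table* for $R$ is a list of entries $(I,q)$. The $I$ are closed rational intervals with disjoint interiors, each inside a branch, which cover the domain up to measure $2^{-K}$. Each $q$ is a rational polynomial with $|R-q|\le2^{-K}$ on $I$. We call $R$ *tabulable* if a $K$-table can be computed in space polynomial in $n+\log K$.

**Lemma 3.2 (Iteration).** *Let $N$ be exponential and $m\le N$. Let $R$ and $S$ be tabulable and $2^N$-regular, with domains and ranges in $[-N,N]$. If $R^j$ is at most $N$-to-one for all $j\le m$, then $S\circ R^m$ is tabulable.*

*Proof.* We work at a precision $K_1\ge N$, chosen at the end.

**Lowering the degree.** Let $(I,q)$ be an entry of degree $D$, with $I$ rescaled to $[0,1]$. Markov's inequality gives $|q^{(j)}|\le(2D^2)^j(N+1)$ on $I$. Cut $I$ into $4D^2$ equal parts. On each part, the $j$th Taylor term at the left endpoint is at most $(N+1)2^{-j}$. Truncation at degree $2K_1$ therefore costs at most $2^{-K_1}$.

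Round the coefficients, and round the endpoints inward to multiples of $2^{-K_1}$. The resulting entries have degree at most $2K_1$ and bit length $K_1^{O(1)}$. We keep all tables in this form.

**One composition.** Let $V$ and $W$ be $\Lambda$-regular, with $V$ at most $N$-to-one. Suppose they have tables with at most $p$ entries, whose error and uncovered measure are at most $\Delta\ge2^{-K_1}$.

Take entries $(I,q)$ for $V$ and $(J,r)$ for $W$. Let $J^-$ be $J$ shortened by $\Delta$ at both ends, and put
$$X=\{s\in I:q(s)\in J^-\}.$$
For $s\in X$ both $V(s)$ and $q(s)$ lie in $J$, so
$$|W(V(s))-r(q(s))|\le(\Lambda+1)\Delta .$$
The set $X$ is a union of $O(K_1)$ intervals, each inside a branch of $W\circ V$. Root approximation finds them up to measure $O(K_12^{-K_1})$. We enter them with the polynomial $r\circ q$ and lower the degree.

Few pairs contribute. If $X$ is nonempty, then the interval $V(I)$ meets $J$. Either $V(I)\subseteq J$, which happens for at most one $J$ per $I$, or $V(I)$ contains an endpoint of $J$, which happens for at most $4N$ intervals $I$ per $J$. So the new table has at most $K_1^{O(1)}p$ entries.

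Apart from rounding, a point of the domain is lost only in three cases: the table for $V$ misses it, its image is missed by the table for $W$, or its image is within $2\Delta$ of an endpoint of some $J$. Since $|V^{-1}(Y)|\le N\Lambda|Y|$ for measurable $Y$, the new error and uncovered measure are at most $K_1^{O(1)}p\Lambda\Delta$.

**Doubling.** We obtain $S\circ R^m$ by $\ell=O(\log N)$ compositions, in each of which the inner map is a power of $R$. All maps involved are $\Lambda$-regular with $\Lambda=2^{N(N+1)}$. The initial tables have $2^{\mathrm{poly}(n+\log K_1)}$ entries, and hence so do all later ones. The final error and uncovered measure are at most
$$2^{-K_1}\,\Lambda^{\ell}\,2^{\mathrm{poly}(n+\log K_1)}.$$
This is below $2^{-K}$ for $K_1=2K+2^{n^c}$ with $c$ a large constant. Each composition is an **NC** computation on the tables, so (F1) gives the space bound. ∎

## 4. Computing Planar Return Maps

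We apply Lemma 3.2 twice: first to cross one small box, which may contain exponentially many cells of the circuit, and then to go around a cycle.

### 4.1. Crossing a Box

**Lemma 4.1.** *Let $P,Q$ be $1$-Lipschitz functions on $[0,1]\times[-10,10]$, given in an explicit form of exponential size, with $|P|\le6$ and $|Q-1|\le1/100$. Put $F=P/Q$. The map $\Phi:y(0)\mapsto y(1)$ of the equation $y'=F(x,y)$, with domain $(-2,2)$, is $O(1)$-regular and tabulable.*

*Proof.* The solutions stay in $|y|<9$, and regularity follows from Gronwall's inequality. Fix the precision $K$ and absorb $\log K$ into $n$.

**The singular set.** Let $G_0$ be the product of $y^2-100$ and all nonzero test polynomials, with denominators cleared. Let $G\in\mathbb Z[x,y]$ be its squarefree part as a polynomial in $y$. Let $D\ge1$ bound the degrees of the output polynomials $P_\sigma,Q_\sigma$, and put $m=200D^2$.

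For root branches $\varphi(x),\psi(x)$ of $G$ and $0\le j\le m$, write $w=\psi-\varphi$ and $y_j=\varphi+jw/m$. The *auxiliary functions* are
$$w,\qquad G_y(x,\varphi),\qquad Q_\sigma(x,y_j),\qquad a_{\sigma,j}=P_\sigma(x,y_j)-Q_\sigma(x,y_j)\,y_j'.$$
Since $\varphi'=-G_x/G_y$, each has the form $u/v$, where $u,v$ are integer polynomials in $x,\varphi,\psi$ and $v$ is a nonzero constant times $G_y(x,\varphi)G_y(x,\psi)$. Eliminate $\varphi$ and $\psi$ from $tv-u$ by two resultants with $G$. This gives a polynomial $Y(x,t)$ of exponential size that annihilates the function. It is nonzero because $G$ is squarefree.

Let $Z\subset\mathbb C$ consist of $0$, $1$, and the zeros of the following polynomials in $x$:

- the leading coefficients of $G_0$ and $G$, and the discriminant of $G$;
- the highest and lowest nonzero coefficients of each $Y$.

Then $|Z|\le E$. Put $\delta=2^{-K-E}$. Consider any disc in $\{|x|\le2\}$ at distance at least $\delta$ from $Z$. On it the listed polynomials have modulus between $2^{-E}$ and $2^E$, so the root branches are holomorphic. Cauchy's root bound gives an exponential $B$, which we take larger than the size of the explicit form, such that on every such disc:

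> (1) the branches are bounded by $2^B$, and each auxiliary function is identically zero or has modulus in $[2^{-B},2^B]$.

**Good and bad intervals.** Choose an exponential $M$ so that $\tau=BD/M$ is a sufficiently small constant. Remove from $[0,1]$ *bad* intervals of total length $O(|Z|\delta)$ around the real parts of the points of $Z$. Cut the rest into $O(|Z|M\log(1/\delta))$ dyadic *good* intervals, whose lengths grow geometrically away from the bad ones.

We arrange that, for each good interval $[x_0,x_0+h]$, the disc $|x-x_0|\le2Mh$ is at distance at least $\delta$ from $Z$, and that $h\ge2^{-E}$. Since $0,1\in Z$, the real diameter of this disc lies in $[0,1]$. In particular $h\le1/M$.

Replace $F$ by $0$ over the bad intervals. By Gronwall's inequality this changes $\Phi$ by $O(|Z|\delta)\le2^{-K-1}$. It suffices to tabulate the modified map.

**Rectangles.** Fix a good interval. Let $\varphi<\psi$ be consecutive real branches in $[-10,10]$ over the diameter of its disc. Between them a single $\sigma$ applies. The *walls* $y_0,\dots,y_m$ cut this region, over the good interval, into $m$ *rectangles*. Parametrize the $j$th by
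$$x=x_0+h\xi,\qquad y=y_j(x)+\eta\,w(x)/m,\qquad(\xi,\eta)\in[0,1]^2.$$
With $F=P_\sigma/Q_\sigma$, the equation becomes
$$\frac{d\eta}{d\xi}=b(\xi,\eta):=\frac{h\,[\,m(F-y_j')-\eta w'\,]}{w}.$$
We claim that $b$ is holomorphic for $|\xi|,|\eta|\le100$, and that there
$$\partial_\eta b=O(\tau),\qquad b(\xi,i)=A_i(1+O(\tau))\quad(i=0,1),\tag{2}$$
where each $A_i$ is real and is either zero or of modulus in $[2^{-E},2^E]$.

To prove this, let $p$ be one of $100(Q_\sigma-1)$, $P_\sigma/6$, $\partial_yP_\sigma$, $\partial_yQ_\sigma$. For real $x$ on the diameter, the polynomial $t\mapsto p(x,\varphi+tw)$ is bounded by 1 on $[0,1]$. By Markov's inequality it is bounded by $\exp(200D^2/m)=e$ at $t=(j+\eta)/m$, for complex $|\eta|\le100$.

For this $t$, it is a holomorphic function of $x$ bounded by $2^{O(BD)}$ on the whole disc. Apply the two-constants theorem on each half-disc. Seen from $|x-x_0|\le100h$, the semicircle has harmonic measure $O(1/M)$, so there $|p|\le e\,2^{O(\tau)}\le3$. Thus $F$ is holomorphic on the polydisc and $F_y=O(1)$.

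If $\alpha$ is a nonzero auxiliary function, then $\log|\alpha|$ is harmonic and bounded by $B$ on the disc. Hence $h\alpha'/\alpha=O(\tau)$ for $|x-x_0|\le100h$. Now (2) follows from (1) and the identities
$$\partial_\eta b=h\Big(F_y-\frac{w'}{w}\Big),\qquad b(\xi,i)=\frac{hm\,a_{\sigma,j+i}}{w\,Q_\sigma(x,y_{j+i})}.$$

By (2) and the continuity of $F$, each wall is either a solution or is crossed in one direction only. So a solution visits each rectangle at most once.

**First integrals.** By (2), $b=A_0(1+O(\tau))+O(\tau)$ on the polydisc. We use whichever of two overlapping cases we can verify.

- If $|A_0|\le2$, let $H(\xi,\eta)$ be the value at $\xi=0$ of the solution through $(\xi,\eta)$. It is holomorphic for $|\xi|,|\eta|\le10$, with $H_\eta=1+O(\tau)$ and $H_\xi=-bH_\eta$.
- If $|A_0|\ge1$, use $d\xi/d\eta=1/b=A_0^{-1}(1+O(\tau))$. By Cauchy's estimate, the $\xi$-derivative of $1/b$ is $O(\tau)$ for $|\xi|\le50$. Let $H$ be the value of $\xi$ at $\eta=0$. It is holomorphic for $|\xi|,|\eta|\le10$, with $H_\xi=1+O(\tau)$ and $H_\eta=-H_\xi/b$.

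Restrict $H$ to a side of the unit square that is not a solution. In both cases, this restriction extends to the disc of radius 10 with derivative $\lambda(1+O(\tau))$, where $\lambda$ is real and $2^{-E}\le|\lambda|\le2^E$. By Rouché's theorem its inverse is holomorphic on the disc of radius $5|\lambda|$ about the value at $0$. The image of the side lies within radius $2|\lambda|$.

The outflow sides form an arc on which $H$ is strictly monotone. So the value of $H$ at entry determines the exit point.

**Tables for one rectangle.** The value of $b$ at a rational point is a rational expression in roots of $G(x,\cdot)$, with denominators at least $2^{-E}$ in modulus. It can therefore be computed to exponentially many digits. Divided differences at a sufficiently small spacing give the Taylor coefficients of $b$, or of $1/b$, to any exponential order and precision.

The Taylor coefficients of $H$ solve the triangular linear system given by $H_\xi+bH_\eta=0$. Those of the inverses are given by Lagrange's inversion formula. These are **NC** computations that lose only exponentially many digits. All the series converge geometrically where we use them, so truncation gives tables for the restrictions of $H$ and their inverses.

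We find $\sigma$ by evaluating the tests at a rational point of the rectangle. The signs of the $A_i$ are decidable because of the gap in (2).

**Chaining.** Lay the following side by side on the real line: the vertical segments over the endpoints of all intervals, the walls that are not solutions, and an interval of $H$-values for each rectangle. Define $R$ on this set by four rules.

- A point where a solution enters a rectangle goes to its $H$-value.
- An $H$-value goes to the corresponding exit point.
- Across a bad interval, $y$ is unchanged.
- Points over $x=1$ are fixed.

Omit corners. Then $R$ is $2^E$-regular and tabulable. It is injective except that points over $x=1$ may have two preimages, so $R^j$ is at most $(j+1)$-to-one. Outside the finitely many initial values whose solutions hit a corner, the modified $\Phi$ is an exponential iterate of $R$. Lemma 3.2 completes the proof. ∎

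### 4.2. Going Around a Cycle

Fix a small absolute constant $\kappa$, and let $h$ be a power of two within a factor 2 of $\kappa\varepsilon/L$. Call $g\in h\mathbb Z^2\cap[-\frac12,\frac32]^2$ *admissible* if $\|f(g)\|\ge\varepsilon/2$. There are $N_0=O(h^{-2})$ grid points in this square. For admissible $g$ put
$$e_g=\frac{f(g)}{\|f(g)\|_\infty},\qquad n_g=e_g^\perp,\qquad z_g(s)=g+sh\,n_g,\qquad\Sigma_g=z_g([-10,10]).$$
Within distance $1000h$ of $g$, the field equals $f(g)$ up to relative error $O(\kappa)$. So orbits there are almost straight, and $\Sigma_g$ is transversal to them. We use the classical consequence of the Jordan curve theorem [H, Ch. VII]:

**(J)** The successive crossings of an orbit with a transversal segment are strictly monotone along it, unless the orbit is closed, in which case they coincide.

Let $\Gamma\subseteq T$ be a closed orbit. The grid point nearest to any point of $\Gamma$ is admissible. Thus every arc of $\Gamma$ of length $10h$ crosses some $\Sigma_g$ at a parameter $|s|<1$. By (J), $\Gamma$ has length $O(N_0h)$.

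We also use the following consequence of Gronwall's inequality.

**(G)** Suppose the orbit of $z_g(s_1)$ returns to $z_g([-9,9])$ within time $N/L$, where $N\ge1$. Then this return extends to a $\Lambda$-Lipschitz return map on $|s-s_1|\le1/\Lambda$, where $\Lambda=2^{O(N)}$.

**Proposition 4.2 (Return tables).** *There is an exponential $N$ with the following property. For every admissible $g$ and every $K$, one can compute in space $\mathrm{poly}(n+\log K)$ a list of entries $(I,q)$ such that:*

*(a) For each entry and each $s\in I$, the orbit of $z_g(s)$ returns within time $N/L$ to a point $z_g(s')$ with $|s'|\le9$ and $|s'-q(s)|\le2^{-K}$.*

*(b) Let a closed orbit $\Gamma\subseteq T$ cross $\Sigma_g$ at $s_0$, with $|s_0|<1$, and let $\Pi$ be its Poincaré map. For all $s$ with $|s-s_0|\le1/\Lambda$, outside a set of measure $2^{-K}$, some entry has $s\in I$ and $|\Pi(s)-q(s)|\le2^{-K}$. Here $\Lambda=2^{O(N)}$ is as in (G).*

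*Proof.* Call an admissible pair $(g,g')$ *linked* if $g'-g=h(\alpha e_g+\beta n_g)$ with $5\le\alpha\le25$ and $|\beta|\le5$. For $|s|<2$, the orbit of $z_g(s)$ then passes to a point $z_{g'}(\Phi_{gg'}(s))$, in time at most $1/L$.

In the chart $\chi(x,y)=(1-x)z_g(y)+xz_{g'}(y)$, orbits solve $y'=P/Q$, where
$$P=\frac{\det(\chi_x,f\circ\chi)}{\det(f(g),hn_g)},\qquad Q=\frac{\det(f\circ\chi,\chi_y)}{\det(f(g),hn_g)}.$$
Since $n_{g'}-n_g=O(\kappa)$, we have $P=-\beta+O(\kappa)$ and $Q=1+O(\kappa)$, and both are $O(\kappa)$-Lipschitz. Lemma 4.1 shows that $\Phi_{gg'}$ is $O(1)$-regular and tabulable.

A *state* is a pair $(g,s)$ with $|s|<2$. Round $z_g(s)+10he_g$ to a nearest grid point $g'$, breaking ties upward in each coordinate. If $g'$ is admissible, then $(g,g')$ is linked and $|\Phi_{gg'}(s)|<1$. In that case put $R(g,s)=(g',\Phi_{gg'}(s))$. Omit the finitely many $s$ at which $g'$ changes.

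Each step of $R$ follows the orbit for a length between $8h$ and $20h$. So the preimages of a state under $R^j$ lie on its backward orbit, within length $20jh$. Two crossings of the same $\Sigma_g$ are at least $h$ apart along an orbit. Hence $R^j$ is $O(jN_0)$-to-one.

Now fix the target $g$. Define $S(g'',s)=\Phi_{g''g}(s)$ whenever $(g'',g)$ is linked. By Lemma 3.2 we can tabulate $S\circ R^m$ for all $m\le CN_0$, where $C$ is a large constant. Restrict these tables to the states over $g$ and take their union, using precision $K+CN_0+1$. This gives (a).

For (b), the orbit of $z_g(s)$ stays within $h$ of $\Gamma$ for one turn. All grid points chosen by $R$ along the way are therefore admissible, and $R$ follows the orbit, with finitely many exceptions $s$. Measure length in units of $h\|e_g\|$. Near $g$, each step has length less than 11. So the last state that precedes the return point by at least 7 units precedes it by at most 18. Its grid point is linked to $g$, and it is reached after $m=O(N_0)$ steps. Thus $\Pi(s)=S(R^m(g,s))$. ∎

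## 5. The Complexity of Planar Cycles

**Theorem 5.1 (Approximate cycles).** *Given a planar system and $k$ in binary, one can compute in polynomial space a rational point on a $2^{-k}$-cycle. This point is within $2^{-k}$ of a point of $T$ that also lies on a $2^{-k}$-cycle.*

*Proof.* Put $\eta=2^{-K}$. By the Poincaré–Bendixson theorem, $T$ contains a closed orbit. It crosses some $\Sigma_g$ at a parameter $|s_0|<1$. By Proposition 4.2(b), some entry contains a point $s$ within $\eta$ of $s_0$ such that
$$|q(s)-s|\le3\Lambda\eta,\qquad\operatorname{dist}(z_g(s),T)\le\eta.$$
Search all $g$ and all entries for an $s\in I$ with these two properties. They form a first-order condition in $O(1)$ variables, so (F2) gives a rational $\tilde s$ within $\eta$ of a solution $s$. Output $z_g(\tilde s)$.

By Proposition 4.2(a), the orbit of $z_g(s)$ leaves $\Sigma_g$ and comes back to within $O(\Lambda\eta)$ of its start. By Gronwall's inequality, the orbit of every $z$ within $O(\eta)$ of $z_g(s)$ also comes back this close. The field is almost constant there. So this orbit crosses the line through $z$ normal to $f(z)$, within $O(\Lambda\eta)$ of $z$ and in the required direction. It remains to take $K=k+O(N)$. ∎

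The *multiplier* of a closed orbit is the derivative $\mu$ of its Poincaré map at the fixed point. An orbit with $\mu\ne1$ is an isolated limit cycle.

**Theorem 5.2 (True cycles).** *Given a planar system with $f$ continuously differentiable on $U$, and $k$ in binary, one can compute in polynomial space a list of points such that:*

1. *every listed point is within $2^{-k}$ of a closed orbit;*
2. *every closed orbit in $T$ with $|\mu-1|\ge2^{-k}$ passes within $2^{-k}$ of a listed point.*

*Proof.* The derivative $Df$ is continuous. Off an algebraic curve, it agrees locally with the derivative of an output polynomial. The second derivatives of these polynomials are bounded by $2^E$ on $U$. Integrating along generic segments shows that $Df$ is $2^E$-Lipschitz.

For the Poincaré map of a closed orbit in $T$, with return time $t(s)$, Liouville's formula gives
$$\Pi'(s)=\frac{\det(f(z_g(s)),n_g)}{\det(f(z_g(\Pi(s))),n_g)}\exp\int_0^{t(s)}\operatorname{div}f\,dt.$$
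By Gronwall's inequality, $\Pi'$ is $2^E$-Lipschitz near the fixed point $s_0$. So there is $\rho=2^{-k-E}\le2^{-k}/(10\Lambda)$ with the following property. If $|\mu-1|\ge2^{-k}$ and $|s-s_0|\le2\rho$, then $\Pi(s)-s$ has the sign of $(\mu-1)(s-s_0)$, and
$$|\Pi(s)-s|\ge2^{-k-1}|s-s_0|.\tag{3}$$

Compute the return tables with $\eta=2^{-K}=2^{-k}\rho/8$. For each $g$, let $V^+$ and $V^-$ be the unions, over all entries, of the sets
$$\{s\in I:q(s)-s\ge2\eta\}\qquad\text{and}\qquad\{s\in I:q(s)-s\le-2\eta\}.$$
Both are finite unions of closed intervals. By Proposition 4.2(a) and (J), every return of a point of $V^+$ has a larger parameter than its start, and every return of a point of $V^-$ has a smaller one. In particular, the two sets are disjoint.

Whenever an endpoint $s$ of $V^+$ is within $4\rho$ of an endpoint of $V^-$, list a $\rho$-approximation of $z_g(s)$. This takes polynomial space by (F2).

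For the first claim, let $s_1\in V^+$ and $s_2\in V^-$ be within $4\rho$ of each other. By (G), the return of $s_1$ extends to a continuous return map on the interval between them. This map moves $s_1$ up and $s_2$ down. It therefore has a fixed point, which lies on a closed orbit.

For the second claim, apply Proposition 4.2(b) to the intervals $[s_0-2\rho,s_0-\rho]$ and $[s_0+\rho,s_0+2\rho]$. Each has length greater than $\eta$. By (3), one meets $V^+$ and the other meets $V^-$. So $[s_0-2\rho,s_0+2\rho]$ contains endpoints of both sets, and a nearby point is listed. ∎

The first claim needs no assumption on multipliers. We may therefore double $k$ until the list is nonempty. If $T$ contains a cycle with $\mu\ne1$, this approaches a true cycle in space polynomial in $n$ and $\log\log(2+1/|\mu-1|)$.

We next show that the margin in Theorem 5.2 is typical. For $|\theta|\le1$, let $f_\theta=f+\theta f^\perp$. Up to a constant factor, this is $f$ rotated by the angle $\arctan\theta$.

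**Theorem 5.3 (Almost every rotation).** *For every continuously differentiable planar system and every $k$, there is $K=k+2^{n^{O(1)}}$ with the following property. For all $\theta\in[-1,1]$ outside a set of measure $2^{-k}$, every closed orbit of $f_\theta$ in $T$ has $|\mu-1|\ge2^{-K}$. Given oracle access to the digits of such a $\theta$, all these orbits can be located to within $2^{-k}$ in polynomial space.*

*Proof.* The field $f_\theta$ is $2L$-Lipschitz and $\|f_\theta\|\ge\|f\|$. Neither Proposition 4.2 nor Theorem 5.2 used the invariance of $T$.

Split $[-1,1]$ into intervals of length at most $\kappa$. On each, use the transversals of the field at the midpoint. A closed orbit in $T$ gives a pair $(s,\theta)$, with $|s|<1$, for some $g$. Cover the possible pairs by squares of side $2^{-E}$.

Consider a square containing such a pair. By Gronwall's inequality, the return map $\Pi(s,\theta)$ that follows this orbit once around is defined and $C^1$ on a neighbourhood of the square. It is also the Poincaré map of every other closed orbit represented in the square. Since $\det(f_\theta,\partial_\theta f_\theta)=\|f\|^2$, the variational equation gives
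$$\partial_\theta\Pi=\frac1{\det(f_\theta(z_g(\Pi)),hn_g)}\int_0^{t}\|f\|^2\exp\Big(\int_r^{t}\operatorname{div}f_\theta\Big)\,dr.$$
Here $t$ is the return time and the integrands are evaluated along the orbit. Hence $|\partial_\theta\Pi|\ge2^{-E}$.

The solutions of $\Pi(s,\theta)=s$ in the square thus lie on a $C^1$ graph $\theta=\Theta(s)$, with $|\Theta'|\le2^E|\mu-1|$. The values of $\Theta$ at points with $|\mu-1|<2^{-K}$ have measure at most $2^{E-K}$. There are at most $2^E$ squares, which proves the first assertion.

For the algorithm, truncate $\theta$ to exponentially many digits. The truncated field still has an explicit form of exponential size. With enough digits, Gronwall's inequality makes its return tables valid for $f_\theta$. Now proceed as in Theorem 5.2, with $K$ in place of $k$. ∎

## 6. Three or More Dimensions

With a second transversal direction, the digits of a point can serve as an exponentially long tape. The difficulty is to make *every* approximate cycle reveal the result of the computation, at every point along it.

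**Theorem 6.1.** *For each fixed $d\ge3$ there are constants $\varepsilon,c>0$ for which the following problem is **EXP**-hard. Given a continuously differentiable system, find a point within distance $c$ of a point of $T$ that lies on an $\varepsilon/L$-cycle. This holds even if $f$ has constant degree and the sign gates computing $f$ are applied only to affine functions.*

Closed orbits are $\varepsilon/L$-cycles, and the systems below have closed orbits by Brouwer's theorem. So approaching a true cycle is **EXP**-hard as well.

We reduce from succinct circuit value [PY], written with NOR gates. A Boolean circuit computes $e(i,j)\in\{0,1\}$ for $1\le i<j\le N$, where $N$ is given in binary. For each $j$ at most two of these values are 1, and for $j=N$ exactly one is. Define
$$c_j=\sum_{i<j}e(i,j)\,[c_i=0]\in\{0,1,2\}.$$
Gate $j$ is true when $c_j=0$, and deciding whether $c_N=0$ is **EXP**-complete. Put $a=1$ if $c_N=0$, and $a=-1$ if $c_N=1$.

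### 6.1. The Reduction

A *schedule* is a sequence of planar fields, each run for unit time. All our fields come from one finite library of $C^1$ piecewise polynomial fields, with rational coefficients and rectangular pieces. After padding with zero fields, the $i$th field is computable from $i$ in polynomial time. A schedule is inverted by reversing its order and negating its fields. Until Section 6.2 we use the maximum norm.

**The machine.** Encode a stack $(b_1,b_2,\dots)$ of digits in $\{0,\dots,8\}$ as $\sum_ib_i100^{-i}$. A point $(u,v)$ encodes two stacks. Encodings with different first digits are separated by a constant gap.

The time-one map of a field $(\gamma(v),0)$ is a shear. With a suitable $\gamma$, it adds to $u$ any prescribed amount depending on the first digit of $v$, and it is a translation near each encoding. The same holds with $u$ and $v$ exchanged. Shears give two operations.

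- *A right move* transfers the top digit $b$ of $v$ onto $u$. Apply $\operatorname{diag}(1/100,100)$, which is a product of linear shears. Now $b$ is the integer part of $v$, which a shear can read in the same way. Add $b/100$ to $u$. Then subtract $b$ from $v$, reading it from $u$. A *left move* is the inverse.
- *A permutation* $(p,q)\mapsto(p',q')$ of $\{0,1,2\}^2$ acts on the two top digits by four shears:
$$(p,q)\to(p+3q,q)\to(p+3q,3p'+q')\to(p',3p'+q')\to(p',q').$$

All intermediate points lie in a fixed square. Multiply the fields by a cutoff equal to 1 on a larger square.

Stage $j$ starts from $u=0$ and $v=(c_1,\dots,c_{j-1},\text{tail})$. For $i=1,\dots,j-1$, it applies the permutation
$$(p,q)\mapsto\big(q,\;p+e(i,j)[q=0]\bmod3\big)$$
and then a right move. This carries a digit, initially 0, past $c_1,\dots,c_{j-1}$ and accumulates $c_j$ in it. The stage ends with $j$ left moves, leaving $u=0$ and $v=(c_1,\dots,c_j,\text{tail})$.

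Let $A$ run stages $1,\dots,N$ and then undo stages $N-1,\dots,1$. It takes $O(N^2)$ steps and sends the origin to $q_{c_N}$, where $q_0=(0,0)$ and $q_1=(0,1/100)$. It makes one more left move than right moves. Therefore
$$A(z)=q_{c_N}+\operatorname{diag}(100,1/100)\,z\qquad\text{for }\|z\|\le2^{-O(N^2)}.\tag{4}$$

**A small push in the direction of the answer.** We need control over all initial points, including those that encode nothing.

**Lemma 6.2.** *For $p=(\pm\frac12,0)$ there is a schedule of length $O(N^2)$, supported within distance $1/8$ of $p$, with the following property. There are $\lambda,\rho\ge2^{-O(N^2)}$, with $\lambda\le1$ and $\rho\le\lambda^2/4$, such that its map $W$ satisfies:*

1. *$\|W(z)-z\|\le\rho/\lambda$ for all $z$;*
2. *if $\|z-p\|\le\lambda$, then $W(z)-z=(at,0)$ for some $t\ge0$, and $t=\rho$ if $\|z-p\|\le\rho$.*

*Proof.* We work at the origin and rescale and translate at the end. Put $r=10^{-3}$. Let $X$ equal $z-q_i$ within distance $r$ of $q_i$, for $i=0,1$, and vanish beyond distance $2r$ from both points.

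Let $Y$ be a horizontal field supported within distance $r$ of these points. It points weakly right near $q_0$ and weakly left near $q_1$, and has speed $r/4$ within distance $r/2$ of each.

Let $G$ run $X$ for time $K$, then $Y$ for time 1, then $-X$ for time $K$. Thus $G$ is the time-one map of $Y$, shrunk by the factor $e^{-K}$ about each $q_i$. Put
$$W=A^{-1}\circ G\circ A,\qquad\rho=re^{-K}/400.$$
The map $G$ moves every point by $O(\rho)$, and $A^{-1}$ is $2^{O(N^2)}$-Lipschitz. This gives the first property, for some $\lambda=2^{-O(N^2)}$ independent of $K$. Decrease $\lambda$ so that (4) holds on $\|z\|\le2\lambda$, and take $K$ to be a sufficiently large multiple of $N^2$. Then (4) gives the second property. ∎

**Rounds.** The round $\mathcal R_+$ acts on the square $[-1,1]^2$ in three phases.

1. Run $(u/4-u^3,\,-v)$ for time $O(N^2)$. Afterwards every point has $|v|\le\rho/4$ and $u\ge-\frac12-\rho/4$. Points that began with $u\le-\frac14$ are within $\rho/4$ of $(-\frac12,0)$.
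2. Apply $W$ at $p=(-\frac12,0)$.
3. Run $\big(-(u+\frac34)(u+\frac12)(u-\frac34),\,0\big)$ for time $O(N^2)$. This field repels from $u=-\frac12$. We run it long enough to send all points with $u\ge-\frac12+\rho/2$ into $u\ge\frac14$.

The round $\mathcal R_-$ is the same, except that it uses $W$ at $(\frac12,0)$ and the mirror image of the third field. The square is forward invariant throughout.

**Lemma 6.3.** *After the round $\mathcal R_a$, every point of the square has $au\ge1/4$. A point with $au\ge1/4$ at the start of either round keeps this property throughout that round.*

*Proof.* By symmetry it suffices to consider $\mathcal R_+$.

Suppose $a=1$, and let $s=u+\frac12\ge-\rho/4$ after the first phase. If $s\le\rho$, then $W$ increases $s$ by $\rho$. If $\rho<s\le\lambda$, it does not decrease $s$. If $s>\lambda$, it changes $s$ by at most $\rho/\lambda\le\lambda/4$. In all cases $s\ge3\rho/4$ afterwards, and the third phase gives $u\ge1/4$. Moreover, the region $u\ge1/4$ is invariant in the first and third phases, and it misses the support of $W$.

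Suppose $a=-1$ and the point starts with $u\le-1/4$. The first phase preserves this inequality and brings the point within $\rho/4$ of $p$. In the second phase it stays within $1/8$ of $p$ and ends with $u<-1/2$. The third phase preserves $u<-1/2$. ∎

### 6.2. Proof of Theorem 6.1

**The system.** Let $X_1,\dots,X_M$ be the schedule $\mathcal R_+\mathcal R_-\mathcal R_+\mathcal R_-$, with rounds of equal length. Put $\beta(t)=30t^2(1-t)^2$, which has integral 1 on $[0,1]$. Define
$$w(x,u,v)=M\beta(Mx-i+1)\,X_i(u,v)\qquad\text{for }\tfrac{i-1}M\le x\le\tfrac iM,$$
and $w=0$ for $x\notin[0,1]$. As $x$ runs from 0 to 1, the equation $d(u,v)/dx=w$ executes the schedule exactly.

Let $\phi(x)=\max(|x|-1,0)^3$ and $H=y^2+\phi(x)$. Let $\chi$ be a $C^1$ piecewise polynomial cutoff, equal to 0 for $y\le0$ and to 1 for $y\ge1$. Set
$$f(x,y,z)=\big(y,-\tfrac12\phi'(x),0\big)+y\chi(y)\,\big(0,w(x,y-3,z)\big),$$
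$$T=\{4\le H\le16,\ |z|\le1\}.$$
The first term conserves $H$ and $z$, and carries points around the solid torus $T$. Use $u=\sqrt H-3$ and $v=z$ as transversal coordinates. On the *track*, the part of $T$ with $0\le x\le1$ and $y>0$, we have $\dot x=y$ and $d(u,v)/dx=w$. Elsewhere on $T$, both $u$ and $v$ are constant. Hence $T$ is forward invariant.

The field is $C^1$, has Lipschitz constant $L=O(M^2)$ on any fixed cube, and is bounded below on $T$ by an absolute constant. A polynomial-size circuit of the required kind finds $i$ by binary search, selects $X_i$, and evaluates it. A fixed similarity places $T$ in the unit cube and affects only constants. For $d>3$, add coordinates in which the field is zero.

**Every approximate cycle goes around.** Let $\vartheta$ be the clockwise angle of $(x,\bar y)$, where $\bar y$ is $y$ clamped to $[-2,2]$. It is $O(1)$-Lipschitz on $T$ and depends only on $x$ on the track. Its rate of increase is
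$$\frac{2|y|}{x^2+4}\quad\text{if }|y|\ge2,\qquad\frac{y^2+x\phi'(x)/2}{x^2+y^2}\quad\text{if }|y|<2.$$
Both rates are at least an absolute constant $c_1>0$ on $T$.

Let $\zeta(0)\in T$ lie on an $\varepsilon/L$-cycle that closes at time $t$. For $0<s\le1/(2L)$, Gronwall's inequality gives
$$\|f(\zeta(s))-f(\zeta(0))\|\le(e^{1/2}-1)\|f(\zeta(0))\|.$$
Thus $\langle\zeta(s)-\zeta(0),f(\zeta(0))\rangle>0$ for these $s$, and so $t>1/(2L)$.

The angle therefore advances by at least $c_1/(2L)$. Its final value is within $O(\varepsilon/L)$ of its initial value modulo $2\pi$. For a small enough constant $\varepsilon$, the total advance must be at least $2\pi-O(\varepsilon/L)$.

**Reading the answer.** The arc that the orbit omits, if any, meets at most two consecutive rounds. So the orbit runs through a complete copy of $\mathcal R_a$. By Lemma 6.3, $au\ge1/4$ at $\zeta(t)$. Since $\zeta(0)$ is within $\varepsilon/L$ of $\zeta(t)$, every point within a small constant distance of $\zeta(0)$ has $a(H-9)>0$. Evaluating $H$ at the reported point decides the instance. ∎

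## 7. Discussion and Open Problems

The dimension threshold of the Poincaré–Bendixson theorem disappears from the existence theorem for approximate cycles in [PV], but it reappears in their complexity. Planar approximate cycles can be found in polynomial space to exponentially many digits. In three dimensions, even a constant number of digits is **EXP**-hard.

**Can degenerate planar cycles be approached in polynomial space?** This is the part of the question of [PV] that we have not settled. Suppose a return map is extremely close to the identity on a wide band. Which side of the band contains a cycle may then depend on the sign of one transcendental number. Section 4 computes exponentially many of its digits, but we know no separation bound guaranteeing that these determine its sign.

**Is the three-dimensional problem in EXP?** We have proved only hardness. A cell-by-cell simulation would give a matching upper bound if one could bound, by an exponential, the number of cell crossings needed to follow an orbit to exponentially many digits. In the plane this came from the walls of Section 4.1, each of which is crossed at most once. We do not know an analogue in higher dimensions.

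## References

[BB] M. Blanc, O. Bournez. Measuring robustness of dynamical systems. Relating time and space to length and precision. arXiv:2301.12723.

[Be] C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.* 17, 1973.

[BGH] A. Borodin, J. von zur Gathen, J. Hopcroft. Fast parallel matrix and GCD computations. *Information and Control* 52, 1982.

[Bl] M. Blanc. PSPACE-completeness of the reachability relation of robust dynamical systems. arXiv:2610.26206.

[Bo] A. Borodin. On relating time and space to size and depth. *SIAM J. Comput.* 6, 1977.

[BRS] M. Braverman, C. Rojas, J. Schneider. Tight space-noise tradeoffs in computing the ergodic measure. arXiv:1508.05372.

[D] G. F. D. Duff. Limit-cycles and rotated vector fields. *Ann. of Math.* 57, 1953.

[GZ] D. S. Graça, N. Zhong. Computing the exact number of periodic orbits for planar flows. arXiv:2101.07701.

[H] P. Hartman. *Ordinary Differential Equations.* Wiley, 1964.

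[KCG] P. Koiran, M. Cosnard, M. Garzon. Computability with low-dimensional dynamical systems. *Theoret. Comput. Sci.* 132, 1994.

[M] C. Moore. Generalized shifts: unpredictability and undecidability in dynamical systems. *Nonlinearity* 4, 1991.

[N] C. A. Neff. Specified precision polynomial root isolation is in NC. *J. Comput. System Sci.* 48, 1994.

[PV] C. H. Papadimitriou, N. K. Vishnoi. On the computational complexity of limit cycles in dynamical systems. arXiv:1511.07605.

[PY] C. H. Papadimitriou, M. Yannakakis. A note on succinct representations of graphs. *Information and Control* 71, 1986.

[R] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, I–III. *J. Symbolic Comput.* 13, 1992.

[Y] Y. Yomdin. Analytic reparametrization of semi-algebraic sets. *J. Complexity* 24, 2008. See also arXiv:1406.1719.
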